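\documentclass[12pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{Exact Bounds on the Conductivity of a Granular System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Drude conductivity of a granular metal is known as the first term of an expansion. We prove that, for non-interacting electrons in chaotic grains with time-reversal and spin-rotation symmetry, it is an exact upper bound at every tunnelling strength, in every dimension, and down to zero frequency. We also prove that the Drude formula has relative error at most $16\delta/\Omega$ in the wide-band tunnelling limit, where $\delta$ is the level spacing of a grain and $\Omega$ is the Matsubara frequency. Both results follow from a theorem for arbitrary networks with contacts of arbitrary transparency. The mean conductance matrix never exceeds the Kirchhoff matrix, and it is at least $1-100/\gamma$ times that matrix if every grain has a dephasing probe of conductance at least $\gamma$. The order $1/\gamma$ is optimal. No large number of channels, large tunnelling conductance or restriction on the volume is needed for the network bounds.
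\end{abstract}

\section{Introduction}

A granular metal is usually modelled as a lattice of disordered grains joined by weak links \cite{Beloborodov}. Its Drude conductivity in $d$ dimensions is
\begin{equation}
\sigma_0^T=2e^2N(0)\Gamma a^2=\frac{e^2}{\pi}\,g_Ta^{2-d},\qquad g_T=\frac{4\pi^2t^2}{\delta^2}.
\label{drude}
\end{equation}
Here $a$ is the grain size, $\delta=1/N(0)a^d$ is the level spacing, $t^2$ is the mean square tunnelling matrix element, and $\Gamma=2\pi t^2/\delta$. Efetov and Tschersich \cite{Efetov} obtained eq.~\ref{drude} from a path integral. Perkins and Smith \cite{Perkins} derived it from the lowest order diagram, and found that this diagram does not depend on frequency. The first interference correction has been calculated for granular lattices \cite{Biagini,Blanter} and for general networks of quantum dots \cite{Golubev,Kupferschmidt}. These calculations are perturbative, and do not bound the terms they omit.

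The rigorous results known to us are asymptotic. Wegner's orbital model \cite{Wegner} has been solved in the limit of infinitely many orbitals \cite{Khorunzhy}. Truong et al.\ \cite{Truong} and Dubova et al.\ \cite{Dubova} proved quantum diffusion in its complex version, provided that the number of orbitals and the intergrain conductance exceed a small power of the system size. Fu \cite{Fu} treated real blocks in a weak disorder limit, over a finite window of times. Gao \cite{Gao} has proposed a proof that the weakly disordered three-dimensional Anderson model has a finite positive conductivity. None of these works gives the sign or an explicit size for the error in eq.~\ref{drude} at a given coupling.

In this paper we obtain both. For any network of chaotic grains we compare the mean dissipated power, $\langle\Pw\rangle$, with its value $\Pw_{\rm cl}$ in the corresponding resistor network, and prove that
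\begin{equation}
\left(1-\frac{100}{\gamma}\right)\Pw_{\rm cl}\le\langle\Pw\rangle\le\Pw_{\rm cl}.
\label{main}
\end{equation}
The lower bound assumes that each grain has a probe of conductance at least $\gamma$. The upper bound needs no probes, so it covers fully coherent transport. For a lattice we deduce that the Kubo--Greenwood conductivity never exceeds $\sigma_0^T$. We also deduce that the exact electromagnetic response function satisfies
\begin{equation}
\left(1-\frac{16\,\delta}{\Omega}\right)\sigma_0^T\le\frac{K(i\Omega)}{\Omega}\le\sigma_0^T
\label{mainK}
\end{equation}
in the wide-band tunnelling limit, for every $g_T$ and every temperature. The limit, and an average over the chemical potential needed when $\Omega>2\pi T$, are specified in section \ref{lattice}.

Our method is to start from grains that absorb every incident wave, and to close their channels one at a time. It draws on the voltage probes of B\"uttiker \cite{Buttiker}, their relation to absorption \cite{BB}, and the analytic averaging of Lloyd \cite{Lloyd}. The closest argument we know is that of Gao \cite{Gao}. There the network $|G_{ij}|^2$ is followed as absorption is removed, its power decreases by a squared current up to error terms, and optimised voltages are used to control this loss. For chaotic grains we find that the loss has a sign with no error term, and that it can be bounded sample by sample on any network.

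\section{Conductance of a Granular Network}\label{network}

We set $\hbar=1$ and measure conductances in units of $e^2/\pi$, which includes spin. The norm $\|\cdot\|$ is the Hilbert--Schmidt norm. All scattering matrices are symmetric and unitary.

Let the channels of a scattering matrix $S$ be grouped into terminals $\alpha$, with projectors $\Pi_\alpha$ and blocks $S_{\alpha\beta}$. For real voltages $\phi=\sum_\alpha\phi_\alpha\Pi_\alpha$, the Landauer--B\"uttiker conductances and currents are
\begin{equation}
c_{\alpha\beta}=\|S_{\alpha\beta}\|^2,\qquad I_\alpha=\sum_\beta c_{\alpha\beta}(\phi_\alpha-\phi_\beta).
\end{equation}
The dissipated power is
\begin{equation}
\Pw_S(\phi)=\frac12\sum_{\alpha,\beta}c_{\alpha\beta}(\phi_\alpha-\phi_\beta)^2
=\frac12\big\|[\phi,S]\big\|^2=\tr\phi^2-\tr(\phi S\phi S^\dagger).
\label{power}
\end{equation}

A network has finitely many terminals, each of which is a grain or a reservoir. All of its junctions and leads are collected into one fixed scattering matrix $S_0$, which is otherwise arbitrary. Grain $i$ reflects its channels with a matrix $U_i$. The $U_i$ are independent and belong to the circular orthogonal ensemble (COE), the standard description of a chaotic grain \cite{Beenakker}. This is the distribution of $W^\tp W$ for a Haar unitary $W$, and it is the only distribution on symmetric unitary matrices that is invariant under every map $U\to W^\tp UW$.

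Writing $U=\bigoplus_iU_i$, and labelling reservoir and grain channels by $R$ and $G$, the scattering matrix of the network is
\begin{equation}
S=(S_0)_{RR}+(S_0)_{RG}\big[U^{-1}-(S_0)_{GG}\big]^{-1}(S_0)_{GR}.
\label{closing}
\end{equation}
The inverse exists with probability one. Eq.~\ref{closing} is a linear elimination, so channels may be closed in any order. We write $\langle\Pw\rangle$ for the average of $\Pw_S(\phi)$ over the $U_i$.

\subsection{The Classical Approach}

Classically each grain has a voltage $\psi_i$, which adjusts so that the grain draws no current. Kirchhoff's laws then give
\begin{equation}
\Pw_{\rm cl}(\phi)=\min_\psi\Pw_{S_0}(\phi,\psi).
\label{kirchhoff}
\end{equation}
A junction with transmission eigenvalues $\mathcal T_l$ enters as a resistor of conductance $\sum_l\mathcal T_l$.

By a \emph{probe} on grain $i$ we mean a set of its channels, each of which leads through its own single-channel barrier to a reservoir at voltage $\phi_i$. The barrier transmissions $\mathcal T_{il}$ are arbitrary, and the probe conductance is $\gamma_i=\sum_l\mathcal T_{il}$. The precise form of eq.~\ref{main} is as follows.

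\medskip\noindent\textbf{Theorem.} \emph{For every network and all reservoir voltages, $\langle\Pw\rangle\le\Pw_{\rm cl}$. If every grain has a probe with $\gamma_i\ge\gamma$, then also $\langle\Pw\rangle\ge(1-100/\gamma)\Pw_{\rm cl}$.}
\medskip

With two reservoirs, the upper bound says that the mean Landauer conductance is at most the Ohmic conductance. Both bounds survive minimisation over the probe voltages, so they also apply to floating probes that draw no mean current. They are inequalities between quadratic forms. An individual $c_{\alpha\beta}$ can be increased by interference \cite{Texier}.

To see that the bounds are sharp, take one grain with $\gamma$ ideal channels to one reservoir and a single ideal channel to another. An $n\times n$ COE matrix has $\langle|U_{pq}|^2\rangle=(1+\delta_{pq})/(n+1)$ \cite{Beenakker}, which gives
\begin{equation}
\langle\Pw\rangle=\left(1-\frac1{\gamma+2}\right)\Pw_{\rm cl}.
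\end{equation}
Hence neither the constant in the upper bound nor the order $1/\gamma$ in the lower bound can be improved.

\subsection{The Upper Bound}

We single out one channel of an arbitrary scattering matrix, and write
\begin{equation}
S=\begin{pmatrix}\rho&b^\tp\\ b&C\end{pmatrix},\qquad D\equiv\|b\|^2=1-|\rho|^2.
\end{equation}
In this channel we place a barrier with reflection amplitude $w$, where $|w|^2=r$. For $r=1$ the channel is closed. Summing the multiple reflections changes the scattering between the other channels to
\begin{equation}
C'=C+\zeta\,bb^\tp,\qquad\zeta=\frac{w}{1-w\rho}.
\label{rankone}
\end{equation}
If the phase of $w$ is uniformly distributed, then $\langle\zeta\rangle=0$ and $\langle|\zeta|^2\rangle=r/(1-r|\rho|^2)$. When $D=0$ the barrier has no effect, and all corrections below are understood to vanish.

A common shift of the voltages does not change the power, so we may take the chosen channel to be at zero voltage. Eq.~\ref{power} then reads $\Pw=\tr\phi^2-\tr(\phi C\phi C^\dagger)$. Substituting eq.~\ref{rankone} and averaging over the phase gives
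\begin{equation}
\langle\Pw'\rangle_w=\Pw-\frac{r}{1-r|\rho|^2}\,\big(b^\dagger\phi\,b\big)^2.
\label{key}
\end{equation}
The last factor is the square of a real number because, by time-reversal symmetry, the same vector $b$ describes entry to and exit from the channel.

We now write $U_i=W_i^\tp\,{\rm diag}(w_{i1},w_{i2},\dots)\,W_i$, with Haar unitaries $W_i$ and independent uniform phases $w_{il}$. This matrix has the COE distribution, since the square roots of the phases can be absorbed into $W_i$. At fixed $W_i$, eq.~\ref{closing} consists of a change of basis within each grain terminal, followed by the closing of each channel with its own phase. The change of basis leaves every $c_{\alpha\beta}$ unchanged.

Give the grain terminals any fixed voltages $\psi_i$. The power is initially $\Pw_{S_0}(\phi,\psi)$, and by eq.~\ref{key} no closing increases its mean. When all grain channels are closed we have
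\begin{equation}
\langle\Pw\rangle\le\Pw_{S_0}(\phi,\psi)\qquad\text{for every }\psi.
\label{upper}
\end{equation}
Minimising over $\psi$ proves the upper bound.

Eq.~\ref{key} also applies to the barrier in a probe channel. Its phase may be taken as uniform, because the COE is invariant under a phase rotation of that channel. The factor $r/(1-r|\rho|^2)$ is increasing and convex in $r=1-\mathcal T_{il}$. It follows that \emph{the mean power is a non-decreasing and concave function of each probe transmission $\mathcal T_{il}$.}

\subsection{The Lower Bound}

There is nothing to prove for $\gamma\le100$. We therefore take $\gamma>100$, and set $m=\lfloor2\gamma/5\rfloor\ge40$. From now on each probe is counted as a separate terminal, labelled $i$. We first treat probes with ideal channels, and then restore the barriers.

\paragraph{Removing ideal channels.}
Let $\Phi(\mathbf k)$ and $\bar c_{\alpha\beta}(\mathbf k)$ be the mean power and mean conductances when probe $i$ is replaced by $k_i$ ideal channels. The size of $U_i$ is adjusted accordingly.

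Closing one channel of a COE matrix, with any phase, leaves a COE matrix of one size smaller. Indeed, eq.~\ref{rankone} commutes with the maps $U\to W^\tp UW$ on the remaining channels, so the result has the invariant distribution. (Ref.~\cite{Neretin} uses this construction for the classical groups.) We can therefore pass from $\nu$ to $\nu-1$ ideal channels on a probe by the following \emph{step}. We choose a uniformly random unit vector $u\in\mathbb C^\nu$, change the basis of the probe so that $u$ is a channel, and close this channel with a uniform phase.

By eq.~\ref{rankone}, the phase average does not decrease the squared modulus of any surviving matrix element. The closed channel carries on average a fraction $1/\nu$ of each conductance of its probe. Hence, if $k_i\le\nu_i$ for all $i$,
\begin{equation}
\bar c_{\alpha\beta}(\mathbf k)\ge\frac{k_\alpha}{\nu_\alpha}\,\frac{k_\beta}{\nu_\beta}\,\bar c_{\alpha\beta}(\boldsymbol\nu),\qquad\alpha\ne\beta,
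\label{crude}
\end{equation}
where the ratio $k_\alpha/\nu_\alpha$ is taken as one for a terminal that is not a probe.

\paragraph{Exchanging channels for resistance.}
Fix target numbers $k_i\ge m$. While probe $i$ still has $\nu_i\ge k_i$ channels, we connect it to its reservoir through a classical resistance
\begin{equation}
R_i=s\left(\frac1{k_i+1}-\frac1{\nu_i+1}\right)\le R_*,\qquad R_*=\frac1{m-7},\qquad s=1+8R_*=\frac{m+1}{m-7}.
\end{equation}
We put $R_\alpha=0$ for all other terminals. The power dissipated in this hybrid circuit is
\begin{equation}
F=\min_\psi\left[\Pw_S(\psi)+\sum_\alpha\frac{(\psi_\alpha-\phi_\alpha)^2}{R_\alpha}\right]\le\Pw_S(\phi),
\label{hybrid}
\end{equation}
where $R_\alpha=0$ means that $\psi_\alpha=\phi_\alpha$. Let $\psi$ be the minimiser and $I_\alpha$ its currents. Then $\phi_\alpha-\psi_\alpha=R_\alpha I_\alpha$ and $F=\Pw_S(\psi)+\sum_\alpha R_\alpha I_\alpha^2$. The local powers
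\begin{equation}
\Pw_i=\sum_\alpha c_{\alpha i}(\psi_\alpha-\psi_i)^2\qquad\text{satisfy}\qquad\sum_i\Pw_i\le2F.
\label{local}
\end{equation}

A step on probe $i$ reduces $R_i$ by $s\theta$, where $\theta=1/\nu_i(\nu_i+1)$. We mark quantities after the step with a prime, and write $I'_\alpha=I_\alpha+q_\alpha$ for the new currents at the old voltages $\psi$. For any trial voltages $\chi$ we have
\begin{equation}
\Pw'(\chi)\ge\Pw'(\psi)+2\sum_\alpha I'_\alpha(\chi_\alpha-\psi_\alpha),\qquad
\frac{(\chi_\alpha-\phi_\alpha)^2}{R'_\alpha}\ge2I'_\alpha(\phi_\alpha-\chi_\alpha)-R'_\alpha I_\alpha'^2.
\end{equation}
On adding these inequalities $\chi$ drops out, leaving
\begin{equation}
F'\ge\Pw'(\psi)+\sum_\alpha\big[2I'_\alpha(\phi_\alpha-\psi_\alpha)-R'_\alpha I_\alpha'^2\big].
\end{equation}
Substituting $\phi_\alpha-\psi_\alpha=R_\alpha I_\alpha$, we find
\begin{equation}
F'-F\ge\Pw'(\psi)-\Pw(\psi)-R_*\sum_\alpha q_\alpha^2+s\theta\,(I_i+q_i)^2.
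\label{stepF}
\end{equation}

In appendix A we average over $u$ and $w$, with $S$ held fixed, and show that
\begin{subequations}\label{moments}
\begin{align}
\langle\Pw'(\psi)\rangle-\Pw(\psi)&\ge-\theta\,(I_i^2+3\Pw_i),\label{m1}\\
\Big\langle\sum_\alpha q_\alpha^2\Big\rangle&\le\theta\,(8I_i^2+56\Pw_i),\label{m2}\\
\big\langle(I_i+q_i)^2\big\rangle&\ge I_i^2-2\Pw_i.\label{m3}
\end{align}
\end{subequations}
The terms in $I_i^2$ cancel in eq.~\ref{stepF} by our choice of $s$. Since $R_*\le1/33$, what remains is
\begin{equation}
\langle F'\rangle-F\ge-\theta\,(5+72R_*)\Pw_i\ge-8\theta\,\Pw_i.
\label{step}
\end{equation}

To make use of eq.~\ref{local}, all probes must be reduced concurrently. We start each with $\nu_*$ channels. In an auxiliary time $\tau$, probe $i$ makes steps at rate $\nu_i(\nu_i+1)$ until $\nu_i=k_i$. The clocks are independent of each other and of the matrices; they are a variant of Kingman's death process \cite{Kingman}. Eqs.~\ref{local} and \ref{step} give
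\begin{equation}
\frac{d}{d\tau}\langle F\rangle\ge-16\langle F\rangle,
\label{gronwall}
\end{equation}
whatever the number of grains.

We stop at $\tau=3/(2m)$. In appendix B we show that $\langle\nu_i\rangle\le k_i+2/3$ at this time, for any $\nu_*$. Given the clocks, $S$ is distributed as a network with $\boldsymbol\nu$ ideal channels. Eqs.~\ref{crude}, \ref{hybrid} and \ref{gronwall}, with the independence of the $\nu_i$, therefore yield
\begin{equation}
e^{-24/m}\langle F\rangle_{\tau=0}\le\langle\Phi(\boldsymbol\nu)\rangle\le\left(1+\frac2{3m}\right)^2\Phi(\mathbf k).
\end{equation}

Let $Q(\{R_i\})$ be the Kirchhoff power when probe $i$ is replaced by a resistor $R_i$, so that $\Pw_{\rm cl}=Q(\{1/\gamma_i\})$. As $\nu_*\to\infty$ the grains become perfect absorbers, and the initial $F$ tends in probability to $Q(\{s/(k_i+1)\})$; see appendix B. Fatou's lemma gives
\begin{equation}
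\Phi(\mathbf k)\ge\left(1+\frac2{3m}\right)^{-2}e^{-24/m}\,Q\Big(\Big\{\frac{s}{k_i+1}\Big\}\Big),\qquad k_i\ge m.
\label{ideal}
\end{equation}

\paragraph{Restoring the barriers.}
By concavity in $\mathcal T_{il}$, the mean power cannot increase if we replace a probe channel by one that is ideal with probability $\mathcal T_{il}$ and closed otherwise. Doing this for every probe channel gives $\langle\Pw\rangle\ge\langle\Phi(\boldsymbol\ell)\rangle$. The $\ell_i$ are independent, and each is a sum of independent Bernoulli variables with total mean $\gamma_i$.

Set $k_i=\max(\ell_i,m)$. In appendix B we prove that
\begin{equation}
\langle\ell_i\,|\,k_i\rangle\ge\left(1-\frac2m\right)k_i,\qquad\Big\langle\frac1{k_i+1}\Big\rangle\le\frac1{\gamma_i},
\label{bernoulli}
\end{equation}
where the first average is conditional on $k_i$. Together with eq.~\ref{crude}, the first inequality gives $\langle\Phi(\boldsymbol\ell)\rangle\ge(1-2/m)^2\langle\Phi(\mathbf k)\rangle$.

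The function $Q$ is non-increasing in each $R_i$. It is also convex, because $(\psi_i-\phi_i)^2/R_i$ is jointly convex in $\psi_i$ and $R_i$. Jensen's inequality and the second part of eq.~\ref{bernoulli} then give
\begin{equation}
\Big\langle Q\Big(\Big\{\frac s{k_i+1}\Big\}\Big)\Big\rangle\ge Q(\{s/\gamma_i\})\ge\frac{\Pw_{\rm cl}}s.
\end{equation}
Collecting the factors, we arrive at
\begin{equation}
\langle\Pw\rangle\ge\left(1-\frac2m\right)^2\left(1+\frac2{3m}\right)^{-2}e^{-24/m}\left(1-\frac8{m+1}\right)\Pw_{\rm cl}
\ge\left(1-\frac{112}{3m}\right)\Pw_{\rm cl}.
\end{equation}
Since $m\ge0.39\gamma$, this completes the proof of the theorem.

\section{Electrical Conductivity of a Granular Lattice}\label{lattice}

We now consider a cube of $L^d$ grains with open boundaries and volume $V=(La)^d$. Each grain has $n$ orbitals, and the Hamiltonian is
\begin{equation}
H=\bigoplus_iH_i+H_T,\qquad H_i=-i\lambda\,\frac{1+U_i}{1-U_i},
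\label{hamiltonian}
\end{equation}
with independent COE matrices $U_i$. The $H_i$ are real symmetric, and form the Lorentzian ensemble of width $\lambda$. Its level spacing at the band centre is $\delta=\pi\lambda/n$. Brouwer \cite{Brouwer} showed that this ensemble is equivalent to the Gaussian one for large $n$. We take eq.~\ref{hamiltonian} as our definition of intragrain disorder, and do not use that equivalence.

The tunnelling Hamiltonian $H_T$ has real $n\times n$ blocks $t_{ij}$ between nearest neighbours. We define $t^2$ as the average of $\|t_{ij}\|^2/n^2$ over bonds in the direction of the field. Let $X$ be the grain coordinate in that direction, and $\dot X=i[H,X]$. Counting bonds and using eq.~\ref{drude} gives
\begin{equation}
\frac{2e^2}{\pi V\lambda^2}\|\dot X\|^2\le\sigma_0^T.
\label{golden}
\end{equation}

\subsection{The Kubo--Greenwood Conductivity}

Let $G(z)=(z-H)^{-1}$. At energy $E$ and level broadening $\eta>0$, with $G=G(E+i\eta)$, the mean conductivity is
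\begin{equation}
\sigma(E,\eta)=\frac{2e^2}{\pi V}\big\langle\tr(\dot X\,{\rm Im}G\,\dot X\,{\rm Im}G)\big\rangle
=\frac{2e^2\eta^2}{\pi V}\big\langle\|[X,G]\|^2\big\rangle.
\label{KG}
\end{equation}
The second form follows from $[X,G]=iG\dot XG$ and ${\rm Im}G=-\eta GG^\dagger$.

To express this as a network, we attach two channels to every orbital. The first belongs to the grain terminal, and the second to a reservoir at the position of that grain. We choose
\begin{equation}
S_0=1-2iB^\tp\bar GB,\qquad B=\big(\sqrt\lambda\,\mathbf 1,\ \sqrt\eta\,\mathbf 1\big),\qquad
\bar G=(E+i\kappa-H_T)^{-1},\qquad\kappa=\lambda+\eta.
\end{equation}
This matrix is symmetric and unitary, since $BB^\tp=\kappa\mathbf 1$.

Incoming amplitudes $x_G$ and $x_R$ produce the wavefunction $\Psi=\bar G(\sqrt\lambda\,x_G+\sqrt\eta\,x_R)$. Closing the grain channels imposes $x_G=U(x_G-2i\sqrt\lambda\,\Psi)$. Eliminating $x_G$ gives $(E+i\eta-H)\Psi=\sqrt\eta\,x_R$, so that $S=1-2i\eta G$. With all voltages equal to $X$, we thus have
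\begin{equation}
\sigma(E,\eta)=\frac{e^2}{\pi V}\langle\Pw_S(X)\rangle,\qquad\Pw_{S_0}(X,X)=2\kappa^2\|[X,\bar G]\|^2.
\end{equation}

Eq.~\ref{upper} now gives
\begin{equation}
\sigma(E,\eta)\le\frac{2e^2}{\pi V}\tr\big(\dot X\,{\rm Im}\bar G\,\dot X\,{\rm Im}\bar G\big)\le\sigma_0^T,
\label{latticeupper}
\end{equation}
where the last step uses eq.~\ref{golden} and the fact that $\bar G$ has operator norm at most $1/\lambda$. As shown in the next subsection, $\bar G=\langle G\rangle$, so the middle expression is the Drude bubble. The sum of all vertex corrections due to intragrain disorder is therefore never positive.

Eq.~\ref{latticeupper} holds for all $n$, $L$, $d$, $E$, $\eta$ and $t_{ij}$. In particular it bounds every DC limit, $L\to\infty$ followed by $\eta\to0$. It may also be averaged over any distribution of real $t_{ij}$ that is independent of the $H_i$, including a Gaussian one.

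For the lower bound we suppose that tunnelling takes place at contacts. Each grain has $2d$ disjoint sets of $M$ orbitals, one for each neighbour, with $2dM<n$. Each $t_{ij}$ connects two such sets, and has the same singular values $t_1,\dots,t_M$ on every bond. In $S_0$, each of the other $n-2dM$ orbitals is a single-channel barrier between a grain and its reservoir. These orbitals form a probe of conductance
\begin{equation}
\gamma=(n-2dM)\,\frac{4\lambda\eta}{E^2+\kappa^2}.
\end{equation}
On the contact orbitals $\bar G$ splits into $2\times2$ blocks, which gives
\begin{equation}
\Pw_{S_0}(X,X)=(L-1)L^{d-1}ga^2,\qquad g=\sum_{l=1}^M\frac{4\kappa^2t_l^2}{|(E+i\kappa)^2-t_l^2|^2}.
\end{equation}

At $\psi=X$ the classical current drawn by a grain vanishes, except on the two end faces, where its modulus is at most $ga$. Changing $\psi$ by $\chi$ changes the classical power by at least $\sum_i(2I_i\chi_i+\gamma\chi_i^2)$. Hence
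\begin{equation}
\Pw_{\rm cl}\ge\Pw_{S_0}(X,X)-2L^{d-1}g^2a^2/\gamma.
\end{equation}
By the theorem, every limit point of $\sigma(E,\eta)$ as $L\to\infty$ satisfies
\begin{equation}
\left(1-\frac{100}\gamma\right)\frac{e^2}\pi\,ga^{2-d}\le\sigma(E,\eta)\le\frac{e^2}\pi\,ga^{2-d}.
\label{latticeboth}
\end{equation}
This result holds for contacts of any transparency.

By the \emph{wide-band tunnelling limit} we mean $n,\lambda\to\infty$ at fixed $\delta$ and $g_T=4\sum_lt_l^2/\lambda^2$, with $M/n\to0$ and $\max_lt_l/\lambda\to0$. It is taken after $L\to\infty$, and describes many weak channels and a flat density of states, as in ref.~\cite{Perkins}. At fixed $E$ and $\eta$ we then have $g\to g_T$ and $\gamma\to4\pi\eta/\delta$. Every limit point therefore obeys
\begin{equation}
\left(1-\frac{8\delta}\eta\right)\sigma_0^T\le\sigma(E,\eta)\le\sigma_0^T.
\label{wide}
\end{equation}

\subsection{The Matsubara Response}

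We finally relate eq.~\ref{wide} to the response function of the closed system, at chemical potential $\mu$ and temperature $T$. A uniform vector potential enters as $e^{ieAX}He^{-ieAX}$. For a bosonic frequency $\Omega>0$, adding the diamagnetic term to the current-current correlator gives
\begin{equation}
K(i\Omega)=\frac{2e^2}V\bigg\langle\sum_{k,l}|X_{kl}|^2(f_k-f_l)\,\omega_{lk}\left[1-\frac{\omega_{lk}^2}{\Omega^2+\omega_{lk}^2}\right]\bigg\rangle.
\label{lehmann}
\end{equation}
Here $k$ and $l$ label exact eigenstates, $f_k$ is the Fermi function, and $\omega_{lk}=E_l-E_k$. The first term in the bracket is the diamagnetic term. In ref.~\cite{Perkins} it is dropped because the tunnelling elements have zero mean. It is in fact positive, and it cancels the correlator at $\Omega=0$.

Eq.~\ref{lehmann} is equivalent to the absolutely convergent sum
\begin{equation}
K(i\Omega)=-\frac{e^2\Omega^2}V\,T\sum_\varepsilon\big\langle\tr\big([X,G(\mu+i\varepsilon+i\Omega)]\,[X,G(\mu+i\varepsilon)]\big)\big\rangle
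\label{matsubara}
\end{equation}
over fermionic frequencies. To check this, use $\tr([X,G][X,G'])=2\tr(XGXG')-2\tr(X^2GG')$. The last term sums to zero for $\Omega\ne0$, and the first sums to eq.~\ref{lehmann}.

Suppose first that $\varepsilon$ and $\varepsilon+\Omega$ are both positive. Replacing every $U_i$ by $wU_i$, with $|w|=1$, leaves the ensemble unchanged. Both Green's functions are bounded analytic functions of $w$ in the unit disc, since $(1+wU)/(1-wU)$ has positive Hermitian part there. The average over the circle is thus the value at $w=0$, where $G(z)$ becomes $(z+i\lambda-H_T)^{-1}$. The same argument proves that $\langle G\rangle=\bar G$.

The averaged trace is then at most $\|\dot X\|^2/(\lambda+\varepsilon)^4$ in modulus. Terms with both frequencies negative are complex conjugates of these. By convexity, $2T\sum_{\varepsilon>0}(\lambda+\varepsilon)^{-4}\le1/(3\pi\lambda^3)$. From eq.~\ref{golden}, all such terms together contribute at most $\sigma_0^T\Omega/(6\lambda)$ to $K/\Omega$.

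There remain $\Omega/2\pi T$ terms with $-\Omega<\varepsilon<0$. Put $\eta=\Omega/2$ and $\xi=\varepsilon+\eta$, so that the values of $\xi$ lie symmetrically in $(-\eta,\eta)$. Eq.~\ref{KG} can be written as
\begin{equation}
\sigma(E,\eta)=-\frac{2e^2\eta^2}{\pi V}\big\langle\tr\big([X,G(E+i\eta)]\,[X,G(E-i\eta)]\big)\big\rangle,
\end{equation}
which is analytic for $|{\rm Im}E|<\eta$ and bounded on any narrower strip. Comparing with eq.~\ref{matsubara}, we obtain
\begin{equation}
\left|\frac{K(i\Omega)}\Omega-\frac{2\pi T}\Omega\sum_\xi\sigma(\mu+i\xi,\Omega/2)\right|\le\frac\Omega{6\lambda}\,\sigma_0^T.
\label{link}
\end{equation}

For $\Omega=2\pi T$ the only term is $\xi=0$, and eq.~\ref{mainK} follows from eq.~\ref{wide} at each fixed $\mu$. For higher frequencies we average over $\mu$ with a Lorentzian weight $\mathcal L_\Delta(\mu)=\Delta/\pi(\mu^2+\Delta^2)$, of any fixed width $\Delta\ge\Omega/2$. Shifting the contour of the $\mu$ integral moves the imaginary part from $\sigma$ to the weight. The terms $\pm\xi$ then combine through
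\begin{equation}
\mathcal L_\Delta(E-i\xi)+\mathcal L_\Delta(E+i\xi)=\mathcal L_{\Delta+\xi}(E)+\mathcal L_{\Delta-\xi}(E).
\end{equation}
The sum in eq.~\ref{link} thereby becomes an average of $\sigma(E,\Omega/2)$ over real $E$, with a probability density that does not depend on $L$ or $n$. Since $0\le\sigma\le\sigma_0^T$, Fatou's lemma allows us to apply eq.~\ref{wide} under the integral. This proves eq.~\ref{mainK} for every limit point of the averaged response.

\section{Conclusions}

We have shown that Kirchhoff's laws bound the mean conductance of any network of chaotic grains from above, so that weak localisation cannot change sign at any coupling. Probes of conductance $\gamma$ restore Kirchhoff's laws with a relative error of optimal order $1/\gamma$, uniformly over all networks and contacts. On a lattice, the Drude conductivity is an exact upper bound. The frequency-independent response found by Perkins and Smith holds on the Matsubara axis to all orders in tunnelling, with relative error at most $16\delta/\Omega$.

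These results concern non-interacting electrons in the orthogonal symmetry class. The upper bound fails with spin-orbit scattering even for one grain \cite{Beenakker}, and our proof does not cover a magnetic field. The lower bound says nothing at frequencies of order $\delta$ or below. No bound that is uniform in $g_T$ should be expected there, because weakly coupled grains localise. For large $g_T$, refs.~\cite{Truong,Dubova} reach much lower energies in their asymptotic regime. We have not tried to optimise the constant $100$.

\appendix

\section*{Appendix A: Averages over the Closed Channel}

In this appendix we prove eq.~\ref{moments}. Write $\nu=\nu_i$, shift all voltages so that $\psi_i=0$, and define the Hermitian matrix $A=S^\dagger\psi S$. Then
\begin{equation}
\|A\Pi_i\|^2=\Pw_i,\qquad\tr A_{ii}=-I_i,\qquad I_i^2\le\nu\Pw_i,
\end{equation}
where the last relation is the Cauchy--Schwarz inequality. For the channel $u$ we have $\rho=u^\tp S_{ii}u$, and $\Pi_\alpha b=\Pi_\alpha Su$ for $\alpha\ne i$. We define
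\begin{equation}
h=b^\dagger\psi b=u^\dagger Au,\qquad y_\alpha=(Au)^\tp\Pi_\alpha Su,\qquad p_\alpha=\|\Pi_\alpha Su\|^2\qquad(\alpha\ne i).
\end{equation}

For $\alpha\ne i$ the current is $I_\alpha=\tr(\Pi_\alpha\psi)-\tr(\Pi_\alpha C\psi C^\dagger)$. Substituting eq.~\ref{rankone}, and using $C^\tp=C$ and $\Pi_\alpha C^\dagger\psi b=\Pi_\alpha Au$, gives
\begin{equation}
q_\alpha=-2\,{\rm Re}(\zeta y_\alpha)-|\zeta|^2hp_\alpha.
\end{equation}
The currents sum to zero. Hence $-q_i$ has the same form, with $y_i=\sum_{\alpha\ne i}y_\alpha$ and $p_i=\sum_{\alpha\ne i}p_\alpha\le D$. Since $\|\psi b\|=\|Au\|$, the Cauchy--Schwarz inequality gives
\begin{equation}
h^2\le D\|Au\|^2,\qquad\sum_\alpha|y_\alpha|^2\le2D\|Au\|^2,\qquad\sum_\alpha p_\alpha^2\le2D^2,
\label{CS}
\end{equation}
where the sums now include $\alpha=i$.

The phase averages are $\langle\zeta\rangle=\langle\zeta^2\rangle=0$, $\langle|\zeta|^2\rangle=1/D$ and $\langle|\zeta|^4\rangle=(1+|\rho|^2)/D^3\le2/D^3$. Using $(x+y)^2\le2x^2+2y^2$, we find
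\begin{equation}
\Big\langle\sum_\alpha q_\alpha^2\Big\rangle_w\le\frac4D\sum_\alpha|y_\alpha|^2+\frac{8h^2}D,\qquad|\langle q_i\rangle_w|\le|h|.
\label{wavg}
\end{equation}
We remove the denominators by writing $1/D=1+|\rho|^2/D$ and applying eq.~\ref{CS}:
\begin{equation}
\frac{h^2}D\le h^2+|\rho|^2\|Au\|^2,\qquad\frac1D\sum_\alpha|y_\alpha|^2\le\sum_\alpha|y_\alpha|^2+2|\rho|^2\|Au\|^2.
\label{denominators}
\end{equation}

Only polynomial averages over $u$ remain. The standard fourth moment on the complex sphere gives
\begin{equation}
\langle h^2\rangle=\theta\,\big(I_i^2+\|A_{ii}\|^2\big)\le\theta\,(I_i^2+\Pw_i)\le\Pw_i/\nu.
\label{h2}
\end{equation}
For a tensor $Z$ of order $j$ with fully symmetric part $Z_s$, we also have
\begin{equation}
\Big\langle\Big|\sum Z_{p_1\dots p_j}u_{p_1}\cdots u_{p_j}\Big|^2\Big\rangle=\frac{j!\,\|Z_s\|^2}{\nu(\nu+1)\cdots(\nu+j-1)}.
\label{sphere}
\end{equation}

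For $\alpha\ne i$, the quadratic form $y_\alpha$ has the matrix $A_{\alpha i}^\tp S_{\alpha i}$, whose norm is at most $\|A_{\alpha i}\|$. The form $y_i$ has the matrix $(A\Pi_i)^\tp(1-\Pi_i)S\Pi_i$, whose norm is at most $\|A\Pi_i\|$. Eq.~\ref{sphere} with $j=2$ therefore gives $\langle\sum_\alpha|y_\alpha|^2\rangle\le4\theta\Pw_i$.

For each row $x$ of $A\Pi_i$, the tensor $Z=S_{ii}\otimes x$ satisfies
\begin{equation}
\|Z_s\|^2=\frac13\Big(\|S_{ii}\|^2\|x\|^2+2\|S_{ii}\bar x\|^2\Big)\le\frac{\nu+2}3\|x\|^2.
\end{equation}
Taking $j=3$ in eq.~\ref{sphere} and summing over rows gives $\langle|\rho|^2\|Au\|^2\rangle\le2\theta\Pw_i$.

Eq.~\ref{denominators} now yields
\begin{equation}
\langle h^2/D\rangle\le\theta\,(I_i^2+3\Pw_i),\qquad\Big\langle\sum_\alpha|y_\alpha|^2/D\Big\rangle\le8\theta\Pw_i.
\end{equation}
The first inequality, combined with eq.~\ref{key} at $r=1$, is eq.~\ref{m1}. Inserting both into eq.~\ref{wavg} gives eq.~\ref{m2}. Finally, eqs.~\ref{wavg} and \ref{h2} show that $|I_i\langle q_i\rangle|\le(\nu\Pw_i)^{1/2}(\Pw_i/\nu)^{1/2}=\Pw_i$, which proves eq.~\ref{m3}.

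\section*{Appendix B: Channel Number Estimates}

\paragraph{The clocks.}
For $j\ge k_i\ge m$, the time taken by probe $i$ to reach $j$ channels is a sum of independent exponential variables with rates $l(l+1)$, where $j<l\le\nu_*$. Its mean is less than $1/(j+1)<1/m$, and its variance is at most
\begin{equation}
\sum_{l>j}\frac1{l^2(l+1)^2}\le\frac13\sum_{l>j}\left[\frac1{l^3}-\frac1{(l+1)^3}\right]=\frac1{3(j+1)^3}.
\end{equation}
At $\tau=3/(2m)$, Chebyshev's inequality bounds the probability that $\nu_i>j$ by $4m^2/[3(j+1)^3]$. Summing over $j\ge k_i$ gives $\langle\nu_i\rangle-k_i\le2/3$.

\paragraph{The initial condition.}
Let grain $i$ have $n_i$ channels besides its $\nu_*$ ideal probe channels. Let $r_i$ be the $n_i\times n_i$ block of $U_i$ on the former, and let $v_i$ be the block transmitting from the probe to them. The COE second moments and unitarity give
\begin{equation}
\langle\|r_i\|^2\rangle=\frac{n_i(n_i+1)}{n_i+\nu_*+1},\qquad v_iv_i^\dagger=1-r_ir_i^\dagger.
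\end{equation}
Let $S_1$ be $S_0$ with the probe channels removed. Set $r_\alpha=0$ and $v_\alpha=1$ on its reservoir terminals, and $r=\bigoplus_\alpha r_\alpha$. For $\alpha\ne\beta$,
\begin{equation}
S_{\alpha\beta}=v_\alpha^\tp\big[S_1(1-rS_1)^{-1}\big]_{\alpha\beta}\,v_\beta.
\end{equation}
The network is finite, so $r\to0$ in probability as $\nu_*\to\infty$, and hence $c_{\alpha\beta}\to\|(S_1)_{\alpha\beta}\|^2$. At the same time $R_i\to s/(k_i+1)$. The minimum in eq.~\ref{hybrid} is continuous in these quantities, and so tends to $Q(\{s/(k_i+1)\})$.

\paragraph{The open channels.}
We drop the grain label from $\ell_i$ and $\mathcal T_{il}$. If channel $l$ is not in a set $J$, the probability that $J\cup\{l\}$ is the set of open channels is at least $\mathcal T_l$ times the probability that $J$ is. Summing over all $J$ of size $j-1$ and all $l\notin J$ gives
\begin{equation}
j\Pr(\ell=j)\ge(\gamma_i-j+1)\Pr(\ell=j-1).
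\end{equation}
For $j\le m\le2\gamma_i/5$ it follows that $\Pr(\ell=j-1)\le\frac23\Pr(\ell=j)$. Conditional on $\ell\le m$, the deficit $m-\ell$ is therefore dominated by a geometric variable of mean $2$. If instead $k_i>m$, then $\ell=k_i$. This proves the first part of eq.~\ref{bernoulli}. The second part follows from
\begin{equation}
\Big\langle\frac1{k_i+1}\Big\rangle\le\Big\langle\frac1{\ell+1}\Big\rangle=\int_0^1dx\prod_l(1-\mathcal T_lx)\le\int_0^1dx\,e^{-\gamma_ix}\le\frac1{\gamma_i}.
\end{equation}

\end{document}
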